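# The EM Algorithm with Noisy and Missing Data: Global Convergence in Low and High Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The EM algorithm is the standard way to fit a Gaussian model or a regression to noisy or incomplete covariates. Its likelihood is non-concave and often unbounded, and the known statistical guarantees require a start near the truth. We prove that it converges globally when the corruption is independent of the data. In low dimension, with the covariance entirely unknown, unmodified EM reaches the efficient estimator using a number of samples and iterations polynomial in the dimension, the inverse information and the initial Kullback–Leibler divergence. With eigenvalue clipping, a nearly optimal sample size suffices. In high dimension, $\ell_1$-penalized EM with a correlated design converges geometrically from any start to squared error of order $k\log(np)/n$, at any fixed signal-to-noise ratio and any fixed level of noise or erasure. The main new tool is an inequality: every population EM step decreases the divergence from the true law of the *complete* data.

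## 1 Introduction

There are two common ways to fit a regression when the covariates are noisy or partly missing. One can correct the sample moments and pass them to a method such as the Lasso or Orthogonal Matching Pursuit. Or one can maximize the likelihood of what was observed, usually by the EM algorithm [8]. The first route has a well-developed finite-sample theory. The second is the textbook method and aims at the efficient estimator, but its theory is local.

EM increases the likelihood at each step, and here that proves little. The likelihood is not concave. When complete records are scarce it is also unbounded, so an ascent method might collapse to a singular covariance.

We show that EM nevertheless finds the right answer. Two facts drive the proofs. First, the covariance of each observation is an affine function of the unknown covariance. In these coordinates, the population likelihood increases along every straight line toward the truth. Second, each population step decreases the Kullback–Leibler divergence from the true law of the complete data. This divergence is infinite at singular matrices, so it supplies the barrier that the likelihood lacks.

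### Related Work

Moment corrections for sparse regression were analyzed by Rosenbaum and Tsybakov [18], Loh and Wainwright [13], and Chen and Caramanis [4], whose high-dimensional results assume independent columns. Risebrow and Berrett [17] give matching minimax bounds for missing covariates. Städler and Bühlmann [19] proposed penalized EM for this problem, and [4] points out that it has no proof of global convergence.

The general theory of EM gives convergence to stationary points [22, 10] and a local rate set by the fraction of missing information [8]. Murray [16] gave a bivariate normal sample with several stationary points. The closest work to ours is that of Balakrishnan, Wainwright and Yu [2], with its sparse versions [21, 24]. These papers treat missing covariates with identity covariance and known noise variance. They need a start near the truth and an erasure probability that is small in terms of the signal-to-noise ratio. Global results are known for symmetric two-component mixtures [23, 7, 11] and for a tree model with one latent variable [6]. We know of none for the present problem.

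Several of our ideas have precedents. The first fact above follows quickly from the likelihood equations of linear covariance models [1], whose region of concavity is studied in [25]. The second is an analogue of an inequality of Csiszár and Tusnády [5], which concerns problems with a concave log-likelihood. We obtain geometric rates by the error-bound method of Luo and Tseng [14], and we bound the support of a Lasso solution as in [3].

### Contributions

1. **Population EM.** For every corruption mechanism and every positive definite start, the iterates converge to a global maximizer of the likelihood (Theorem 2).
2. **Low-dimensional regime.** Unmodified EM converges to the efficient estimator with polynomially many samples and iterations, even if no record is complete (Theorem 3). With eigenvalue clipping, it attains the minimax rate up to a logarithm in logarithmically many iterations (Theorem 5).
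3. **High-dimensional regime.** Penalized EM attains the usual sparse rate from any start, with correlated columns and with no smallness condition on the corruption or the signal-to-noise ratio (Theorem 8).

The results have three limits. The corruption must be independent of the data. The exponents in Theorem 3 are far from optimal. In high dimension the design covariance must be supplied or estimated separately, so we do not analyze the covariance stage of [19].

### Paper Outline

Section 2 sets up the model. Sections 3 and 4 state the low- and high-dimensional results. Section 5 contains the proofs, with the concentration arguments deferred to the Appendix.

## 2 Problem Setup

Let $x_1,\dots,x_n$ be independent $N(0,\Sigma^*)$ vectors in $\mathbb R^d$, with $\Sigma^*\succ0$. We observe
$$o_i=A_ix_i+w_i,\qquad w_i\sim N(0,N_i).$$
The pairs $(A_i,N_i)$ are observed, i.i.d., and independent of the $x_i$. Given them, the $w_i$ are independent of each other and of the $x_i$. Each $A_i$ has at most $d$ rows, and $A_iA_i^\top+N_i$ is invertible. The two main cases are:

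1. *Additive noise:* $A_i=I$, and $N_i$ is the noise covariance.
2. *Missing data:* $A_i$ selects the observed coordinates, and $N_i=0$. Erasures within a record may be dependent, and their law need not be known.

The model also covers mixtures of the two, and random-effects models [12] with known error covariance.

For $\Sigma\succ0$ put
$$V_i=A_i\Sigma A_i^\top+N_i,\qquad G_i=A_i^\top V_i^{-1}A_i,\qquad h_i=A_i^\top V_i^{-1}o_i .$$
Under the model $N(0,\Sigma)$, the conditional law of $x_i$ given $o_i$ has mean $\Sigma h_i$ and covariance $\Sigma-\Sigma G_i\Sigma$. We drop the index for a generic record. Direct computation gives
$$0\preceq G\preceq\Sigma^{-1},\qquad \mathbb E[hh^\top\mid A,N]=G+G(\Sigma^*-\Sigma)G. \tag{1}$$

We write $\|\Delta\|_*=\|\Sigma^{*-1/2}\Delta\Sigma^{*-1/2}\|_F$ and
$$K(\Sigma_1,\Sigma_2)=\operatorname{tr}(\Sigma_2^{-1}\Sigma_1)-\log\det(\Sigma_2^{-1}\Sigma_1)-d,$$
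which is twice the divergence $\mathrm{KL}(N(0,\Sigma_1)\,\|\,N(0,\Sigma_2))$. The letters $c,C$ denote positive constants that may change from line to line. They are universal unless a dependence is stated.

## 3 The Low-Dimensional Problem

Here $\Sigma^*$ is entirely unknown. The rescaled negative log-likelihood and the EM map are
$$L_n(\Sigma)=\frac1n\sum_i\big(\log\det V_i+o_i^\top V_i^{-1}o_i\big),$$
$$M_n(\Sigma)=\frac1n\sum_i\big(\Sigma h_ih_i^\top\Sigma+\Sigma-\Sigma G_i\Sigma\big)=\Sigma-\Sigma\,\nabla L_n(\Sigma)\,\Sigma .$$
Their population versions are $L$, defined up to an additive constant, and $M$.

**Definition 1.** The *observed information fraction* $\gamma\in[0,1]$ is the largest number such that $\mathbb E\operatorname{tr}[(G(\Sigma^*)\Delta)^2]\ge\gamma\|\Delta\|_*^2$ for all symmetric $\Delta$.

The matrix $\Sigma^*$ is identifiable exactly when $\gamma>0$. The number $1-\gamma$ is the classical local rate of EM [8].

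**Theorem 2 (Population EM).** *Let $\Sigma_0\succ0$ and $\Sigma_{t+1}=M(\Sigma_t)$. Then*
$$K(\Sigma^*,\Sigma_{t+1})\le K(\Sigma^*,\Sigma_t)-K(\Sigma_{t+1},\Sigma_t). \tag{2}$$
*The iterates converge to a positive definite global minimizer of $L$. If $\gamma>0$, the limit is $\Sigma^*$.*

**Theorem 3 (Unmodified EM).** *Let $\gamma>0$, $D\ge d$ and $\delta\in(0,1/2)$. Put $\mathcal R=\{\Sigma\succ0:K(\Sigma^*,\Sigma)\le D\}$, and suppose that*
$$n\ge C\delta^{-2}\gamma^{-8}D^6d^4\log(2d).$$
*With probability at least $1-\delta$, the following hold.*

1. *$L_n$ has exactly one stationary point $\hat\Sigma$ in $\mathcal R$.*
2. *For every $\Sigma_0\in\mathcal R$, the iterates $\Sigma_{t+1}=M_n(\Sigma_t)$ are positive definite and satisfy*
$$\|\Sigma_t-\hat\Sigma\|_*\le(1-\gamma/2)^{t-T}\qquad\text{for } t\ge T=C\gamma^{-2}\big(D^3+\log(1/\gamma)\big).$$
3. *$\|\hat\Sigma-\Sigma^*\|_*\le Cd/(\gamma\sqrt{\delta n})$. Moreover, $\hat\Sigma-\Sigma^*$ is within $Cd^3/(\gamma^3\delta n)$, in the same norm, of an average of centered i.i.d. terms whose covariance is the Cramér–Rao bound.*

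**Remark 4.** (1) Some restriction on the start is necessary. Suppose that record 1 is observed on a set $O$, with $|O|\ge2$, and that no other record is observed on all of $O$. This is typical under independent erasures when $n$ is polynomial in $d$. Take a unit vector $v$ with support $O$, orthogonal to the observed part of $x_1$. Then $L_n(I-(1-a)vv^\top)\to-\infty$ as $a\downarrow0$. So the maximum likelihood estimator does not exist, and EM started close enough to this singularity cannot return to $\hat\Sigma$.

(2) Apart from the reference to the Cramér–Rao bound, Theorems 2 and 3 use only second moments and a fourth-moment bound on the norm of the whitened data. In particular, they cover an unknown mean: append a coordinate that equals 1 and is always observed.

If bounds on the spectrum are available, far fewer samples suffice. Let $\mathcal C=\{\Sigma:\kappa^{-1}I\preceq\Sigma\preceq\kappa I\}$. The M-step over $\mathcal C$ clips the eigenvalues of $M_n(\Sigma_t)$ to $[1/\kappa,\kappa]$.

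**Theorem 5 (Clipped EM).** *Let $\Sigma^*\in\mathcal C$ and $\gamma>0$. There are constants $c,C$, depending only on $\kappa$ and $\gamma$, such that the following holds if $n\ge Cd^2\log n$ and $n\ge2$. With probability at least $1-1/n$, for every $\Sigma_0\in\mathcal C$ and every $t$,*
$$\|\Sigma_t-\Sigma^*\|_F^2\le C\Big[d(1-c)^t+\frac{d^2\log n}{n}\Big].$$

The rate $d^2/n$ cannot be improved even with complete data.

For regression, let $x$ consist of the covariates and the response, and read $\hat\beta$ off the fitted covariance. If that covariance has error $a\le1/2$ in $\|\cdot\|_*$, then $\|\Sigma_x^{1/2}(\hat\beta-\beta^*)\|_2\le2\sigma a$. Here $\Sigma_x$ is the design covariance and $\sigma^2$ the response noise variance. It remains to bound $\gamma$.

### 3.1 Additive Noise

**Corollary 6.** *If $A_i=I$ and $N_i\preceq\sigma_w^2I$, then Theorems 2, 3 and 5 apply with $\gamma\ge(1+\sigma_w^2/\lambda_{\min}(\Sigma^*))^{-2}$.*

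Indeed, $G(\Sigma^*)\succeq(1+\sigma_w^2/\lambda_{\min}(\Sigma^*))^{-1}\Sigma^{*-1}$.

### 3.2 Missing Data

**Corollary 7.** *Suppose that each pair of coordinates is observed together with probability at least $q$, and that $\Sigma^*$ has condition number $\kappa_*$. Then Theorems 2, 3 and 5 apply with $\gamma\ge q/\kappa_*^2$. Every diagonal start within a factor 2 of the true variances lies in $\mathcal R$ for $D=d(1+\log\kappa_*)$.*

Indeed, $G(\Sigma^*)\succeq A^\top A/\lambda_{\max}(\Sigma^*)$, and the correlation matrix has determinant at least $\kappa_*^{-d}$.

## 4 The High-Dimensional Problem and Penalized EM

Now $x_i\in\mathbb R^p$ is the covariate vector, observed through $o_i$ as before. We also observe $y_i$, equal to $\langle x_i,\beta^*\rangle$ plus independent $N(0,s^*)$ noise. The vector $\beta^*$ has at most $k$ nonzero entries, where $k\ge1$.

The algorithm uses a working covariance $\Sigma$. This may be $\Sigma^*$ itself or an estimate from an independent batch. Put $\hat x_i=\Sigma h_i$ and $\Psi_i=\Sigma-\Sigma G_i\Sigma$. For $\theta=(\beta,s)$, let
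$$r_i=y_i-\langle\beta,\hat x_i\rangle,\qquad v_i=s+\beta^\top\Psi_i\beta,\qquad L_n(\theta)=\frac1n\sum_i\Big(\log v_i+\frac{r_i^2}{v_i}\Big).$$
The objective is $F(\theta)=L_n(\theta)+\lambda\|\beta\|_1$. We perform the M-step in two blocks, as in [15].

> **Algorithm 1 (Penalized EM).** Start from any $\theta_0$ chosen independently of the data, with $\|\beta_0\|_2\le\kappa$ and $s_0\in[1/\kappa,\kappa]$. Given $\theta=\theta_t$:
>
> *E-step.* Set $\tilde x_i=\hat x_i+\Psi_i\beta\,r_i/v_i$ and $\tilde\Psi_i=\Psi_i-\Psi_i\beta\beta^\top\Psi_i/v_i$. Let
> $$Q(b)=\frac1n\sum_i\big[(y_i-\langle b,\tilde x_i\rangle)^2+b^\top\tilde\Psi_ib\big].$$
> *M-step.* Set
> $$\beta_{t+1}\in\arg\min_{\|b\|_2\le\kappa}\ Q(b)/s_t+\lambda\|b\|_1,\qquad s_{t+1}=\max\{1/\kappa,\ Q(\beta_{t+1})\}.$$

Each iteration solves one convex Lasso problem.

**Theorem 8.** *Suppose that $\kappa^{-1}I\preceq\Sigma\preceq\kappa I$, $\|\beta^*\|_2\le\kappa$, $s^*\in[1/\kappa,\kappa]$, and $\mathbb E\,G(\Sigma)\succeq\mu I$ with $\mu>0$. Let $\eta=\|\Sigma-\Sigma^*\|_{\rm op}$. There are constants $C_0,C,c$, depending only on $\kappa$ and $\mu$, such that the following holds. If*
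$$\lambda=C_0\sqrt{\log(np)/n},\qquad n\ge Ck\log(np),\qquad \eta\le c,$$
*then with probability at least $1-1/p$, for all $t\ge0$,*
$$\|\beta_t-\beta^*\|_2^2+(s_t-s^*)^2\le C\Big[(1-c)^t+\frac{k\log(np)}n+\eta^2\Big].$$

**Remark 9.** It is essential to estimate the noise variance. If $s$ is frozen at $s^*$, as in [2], global convergence fails. Take $p=1$, $\Sigma=\Sigma^*=1$, $\beta^*\ne0$ and erasure probability $\rho$. Up to a constant, the population objective is
$$(1-\rho)\frac{(\beta-\beta^*)^2}{s^*}+\rho\Big[\log(s^*+\beta^2)+\frac{s^*+\beta^{*2}}{s^*+\beta^2}\Big].$$
At $\rho=1$ it has a nondegenerate local minimum at $-\beta^*$. This minimum persists for $\rho$ near 1.

### 4.1 Guarantees for Additive Noise

**Corollary 10.** *If $A_i=I$ and $N_i\preceq\sigma_w^2I$, then Theorem 8 applies with $\mu=1/(\kappa+\sigma_w^2)$.*

This holds because $G=(\Sigma+N)^{-1}$.

### 4.2 Guarantees for Missing Data

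**Corollary 11.** *If each covariate is missing with probability at most $\rho<1$, then Theorem 8 applies with $\mu=(1-\rho)/\kappa$.*

This holds because $G\succeq A^\top A/\kappa$. No condition on pairs of covariates is needed.

## 5 Proofs

### 5.1 Supporting Results

EM is equivariant under linear changes of coordinates. So for Theorems 2 and 3, and in Lemma 14, we take $\Sigma^*=I$. For the current iterate $\Sigma$, put
$$S=\Sigma^{-1},\quad X=S-I,\quad P=\Sigma^{1/2}G\Sigma^{1/2},\quad u=\Sigma^{1/2}h,$$
$$\hat Y=\frac1n\sum_i(u_iu_i^\top-P_i),\qquad Y=\mathbb E\hat Y .$$
By (1), $0\preceq P\preceq I$ and $\mathbb E[uu^\top\mid A,N]=P+PXP$. Hence $Y=\mathbb E[PXP]$. The EM maps are $M_n(\Sigma)=\Sigma^{1/2}(I+\hat Y)\Sigma^{1/2}$ and $M(\Sigma)=\Sigma^{1/2}(I+Y)\Sigma^{1/2}$.

Write $K(\Sigma)=K(I,\Sigma)$. Whenever $I+\hat Y\succ0$,
$$K(M_n(\Sigma))-K(\Sigma)=\log\det(I+\hat Y)+\operatorname{tr}[S(I+\hat Y)^{-1}]-\operatorname{tr}S. \tag{3}$$
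The same identity holds for $M$ and $Y$.

**Lemma 12.** *Let $S\succ0$, $X=S-I$ and $0\preceq P\preceq I$. Then $I+PXP\succ0$ and*
$$\operatorname{tr}[S(I+PXP)^{-1}]\le\operatorname{tr}S-\operatorname{tr}(PXP).$$

*Proof.* Dilate $P$ to the orthogonal projection
$$\Pi=\begin{pmatrix}P&\sqrt{P-P^2}\\ \sqrt{P-P^2}&I-P\end{pmatrix}.$$
Let $\tilde S=S\oplus I$ and $W=\Pi\tilde S\Pi+I-\Pi\succ0$. Since $W=I+\Pi(\tilde S-I)\Pi$, its upper left block is $W_{11}=I+PXP$. The matrix $W$ commutes with $\Pi$ and is the identity on $\ker\Pi$. Therefore
$$\operatorname{tr}(\tilde SW^{-1})=\operatorname{tr}\Pi+\operatorname{tr}[\tilde S(I-\Pi)]=\operatorname{tr}\tilde S-\operatorname{tr}(W-I).$$
The right side equals $\operatorname{tr}S-\operatorname{tr}(PXP)+2d-\operatorname{tr}W_{22}$. For the left side, use $(W^{-1})_{11}\succeq W_{11}^{-1}$ and $W^{-1}\succeq2I-W$. These show that it is at least $\operatorname{tr}(SW_{11}^{-1})+2d-\operatorname{tr}W_{22}$. ∎

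**Lemma 13.** *Let $\Delta=\Sigma^*-\Sigma$. If $\Sigma\preceq a\Sigma^*$ with $a\ge1$, then*
$$\langle\nabla L(\Sigma),\Sigma-\Sigma^*\rangle=\mathbb E\|V^{-1/2}A\Delta A^\top V^{-1/2}\|_F^2\ge\gamma a^{-2}\|\Delta\|_*^2. \tag{4}$$
*When $\Sigma^*=I$, the left side equals $\langle X,Y\rangle$, and $\|Y\|_F\ge c\gamma\min\{K(\Sigma)^{1/2},K(\Sigma)^{-1}\}$.*

*Proof.* By (1), $\nabla L=-\mathbb E[G\Delta G]$, so the left side is $\mathbb E\operatorname{tr}[(G\Delta)^2]$. This gives both equalities. The map $G\mapsto\operatorname{tr}[(G\Delta)^2]$ is increasing on positive semidefinite matrices, and $G(\Sigma)\succeq G(\Sigma^*)/a$. This gives the inequality in (4).

Now let $\Sigma^*=I$ and take $a=1+\|\Delta\|_F$. Then
$$\|Y\|_F\|X\|_F\ge\gamma\|\Delta\|_F^2/(1+\|\Delta\|_F)^2 .$$
If $z_j$ are the eigenvalues of $S$, then $K=\sum_j(z_j-1-\log z_j)$. The eigenvalues of $X$ and $\Delta$ are $z_j-1$ and $1-1/z_j$. If $K\le1$, then $\|X\|_F$, $\|\Delta\|_F$ and $\sqrt K$ are comparable. If $K>1$, then $\|X\|_F\le CK$ and $\|\Delta\|_F\ge c$. The claim follows in both cases. ∎

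The next three lemmas are proved in the Appendix. In Lemmas 15 and 16, constants depend on the same parameters as in Theorems 5 and 8, respectively.

**Lemma 14.** *Let $\epsilon=C\delta^{-1}Dd^2\sqrt{\log(2d)/n}$, and suppose that $\epsilon\le1$. With probability at least $1-\delta/2$, for every $\Sigma\in\mathcal R$, the nuclear norm of $\hat Y-Y$ is at most $\epsilon$, the matrix $I+\hat Y$ is positive definite, and*
$$\operatorname{tr}[S(I+\hat Y)^{-1}]\le\operatorname{tr}S-\operatorname{tr}Y+\epsilon .$$

**Lemma 15.** *In the setting of Theorem 5, let $\epsilon=d\sqrt{\log n/n}$. With probability at least $1-1/n$, for all $\Sigma\in\mathcal C$,*
$$\|\nabla L_n(\Sigma)-\nabla L(\Sigma)\|_F\le C\epsilon\,(1+\|\Sigma-\Sigma^*\|_F).$$

For Theorem 8, let $\bar s=\kappa+2\mathbb Ey^2$ and $\Theta=\{(\beta,s):\|\beta\|_2\le\kappa,\ 1/\kappa\le s\le\bar s\}$. Let $L(\theta)$ be the expectation of $L_n(\theta)$ computed as if $\Sigma^*$ were equal to $\Sigma$. Let
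$$H_\theta=\frac1n\sum_i(\tilde x_i\tilde x_i^\top+\tilde\Psi_i),$$
which is half the Hessian of $Q$. A vector in $\mathbb R^{p+1}$ is called $m$-sparse if its $\beta$-part is. Put $\epsilon_m=\sqrt{m\log(np)/n}$.

**Lemma 16.** *In the setting of Theorem 8, the following holds with probability at least $1-1/p$. First, $n^{-1}\sum_iy_i^2\le\bar s$. Second, let $m\ge1$ satisfy $\epsilon_m\le c$, and let $\theta\in\Theta$ be $m$-sparse or equal to $\theta_0$. Then all $m$-sparse unit vectors $z\in\mathbb R^{p+1}$ and $b\in\mathbb R^p$ satisfy*
$$|\langle z,\nabla L_n(\theta)-\nabla L(\theta)\rangle|\le C(\epsilon_m+\eta),\qquad |z^\top\nabla^2L_n(\theta)z|\le C,\qquad c\le b^\top H_\theta b\le C .$$

### 5.2 Proof of Theorem 2

Matrix inversion is operator convex. With Lemma 12, this gives
$$\operatorname{tr}[S(I+Y)^{-1}]\le\mathbb E\operatorname{tr}[S(I+PXP)^{-1}]\le\operatorname{tr}S-\operatorname{tr}Y .$$
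By (3), $K$ therefore decreases by at least $\operatorname{tr}Y-\log\det(I+Y)=K(M(\Sigma),\Sigma)$. This is (2).

The iterates thus stay in $\{K\le K(\Sigma_0)\}$, a compact set of positive definite matrices. Summing (2) shows that $Y\to0$ along the iterates. By continuity, any limit point $\Sigma_\infty$ has $Y=0$. By the equality in (4), $A\Sigma_\infty A^\top=A\Sigma^*A^\top$ almost surely. So $\Sigma_\infty$ gives the observations the same law as $\Sigma^*$. It therefore minimizes $L$, and it equals $\Sigma^*$ if $\gamma>0$.

Replacing $\Sigma^*$ by $\Sigma_\infty$ does not change the map $M$. Hence (2) also shows that $K(\Sigma_\infty,\Sigma_t)$ is nonincreasing. It tends to zero along a subsequence, so $\Sigma_t\to\Sigma_\infty$. ∎

### 5.3 Proof of Theorem 3

**Local phase.** Let $g$ be the standard Gaussian vector, of dimension at most $2d$, formed by $x$ and the whitened noise. For $\|\Sigma-I\|_F\le1/2$ we have $\|G\|_{\rm op}\le2$ and $\|h\|_2\le C\|g\|_2$. Also
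$$dG=-G(d\Sigma)G,\qquad dh=-G(d\Sigma)h .$$
So each summand of $M_n$ has first and second derivatives bounded by $C(1+\|g\|_2^2)$, as multilinear maps for the Frobenius norm.

By (1), $M(I)=I$ and $DM(I)=\mathrm{Id}-\mathcal I$, where $\mathcal I(U)=\mathbb E[G(I)\,U\,G(I)]$. This operator is self-adjoint with spectrum in $[\gamma,1]$.

Put $\Xi=M_n(I)-I$. We apply Chebyshev's inequality three times, using the Hilbert–Schmidt norm for the derivative. With probability at least $1-\delta/2$,
$$\frac1n\sum_i\|g_i\|_2^2\le Cd,\qquad\|\Xi\|_F\le\frac{Cd}{\sqrt{\delta n}},\qquad\|DM_n(I)-DM(I)\|\le\frac{Cd^2}{\sqrt{\delta n}}. \tag{5}$$
Let $\mathcal B$ be the Frobenius ball about $I$ of radius $r=c\gamma/d$. By (5) and the assumption on $n$, the map $M_n$ is a $(1-\gamma/2)$-contraction on $\mathcal B$, and $\|\Xi\|_F\le\gamma r/2$. So $M_n$ maps $\mathcal B$ into itself and has a unique fixed point $\hat\Sigma$ there. This point satisfies $\|\hat\Sigma-I\|_F\le2\|\Xi\|_F/\gamma$.

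Expanding the fixed-point equation about $I$ and using (5) gives
$$\|\hat\Sigma-I-\mathcal I^{-1}\Xi\|_F\le Cd^3/(\gamma^3\delta n).$$
For Gaussian data, $\Xi$ has covariance $2\mathcal I/n$ and the Fisher information per record is $\mathcal I/2$. This proves part 3.

**Global phase.** Work on the event of Lemma 14, and let $\Sigma\in\mathcal R$. By (3),
$$K(M_n(\Sigma))-K(\Sigma)\le-\big[\operatorname{tr}\hat Y-\log\det(I+\hat Y)\big]+2\epsilon .$$
Since $z-\log(1+z)\ge\frac14\min(z^2,1)$ for $z>-1$, the bracket is at least $\frac14\min(\|\hat Y\|_F^2,1)$. Combining $\|\hat Y-Y\|_F\le\epsilon$ with Lemma 13 gives
$$K(M_n(\Sigma))\le K(\Sigma)-c\gamma^2\min\{K(\Sigma),K(\Sigma)^{-2}\}+C\epsilon. \tag{6}$$

Outside $\mathcal B$ we have $K\ge cr^2$, so the minimum in (6) is at least $c\gamma^2/D^2$. The assumption on $n$ makes $\epsilon$ at most a small multiple of $\gamma^4/D^2$. So on $\mathcal R\setminus\mathcal B$ the last term of (6) can be dropped, at the cost of halving $c$.

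The iterates therefore stay in $\mathcal R$ until they enter $\mathcal B$. While $K>1$, each step lowers $K^3$ by at least $c\gamma^2$. After that, each step multiplies $K$ by at most $1-c\gamma^2$. So $\mathcal B$ is reached within $T$ steps, and part 2 follows from the contraction.

Finally, $\hat\Sigma\in\mathcal B\subset\mathcal R$, and the stationary points of $L_n$ are the fixed points of $M_n$. So part 2 implies part 1. ∎

### 5.4 Proof of Theorem 5

Work on the event of Lemma 15, where $\epsilon$ is smaller than a suitable constant. Write $\Sigma=\Sigma_t$ and $\Sigma^+=\Sigma_{t+1}$, and put
$$e=\|\Sigma-\Sigma^*\|_F,\qquad\zeta=\|\Sigma^+-\Sigma\|_F,\qquad\Gamma_t=L_n(\Sigma_t)-L_n(\Sigma^*).$$
On $\mathcal C$ we have $\|\nabla L(\Sigma)\|_F\le Ce$. By (4), we also have $\langle\nabla L(\Sigma),\Sigma-\Sigma^*\rangle\ge ce^2$. Integrating along the segment from $\Sigma^*$ and using Lemma 15,
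$$ce^2-C\epsilon^2\le\Gamma_t\le C(e^2+\epsilon^2). \tag{7}$$

The matrix $\Sigma^+$ minimizes $f(\Sigma')=\log\det\Sigma'+\operatorname{tr}(\Sigma'^{-1}M_n(\Sigma))$ over $\mathcal C$. The standard EM inequality [8] gives $\Gamma_t-\Gamma_{t+1}\ge f(\Sigma)-f(\Sigma^+)$. As a function of $\Sigma'^{-1}\in\mathcal C$, $f$ is strongly convex. Hence
$$\Gamma_t-\Gamma_{t+1}\ge c\zeta^2. \tag{8}$$

Let $\Phi(\Sigma)=\Sigma^{-1}(\Sigma^*-\Sigma)\Sigma^{-1}$, which is Lipschitz on $\mathcal C$ in Frobenius norm. Optimality of $\Sigma^+$ in the direction of $\Sigma^*$ gives $\langle M_n(\Sigma)-\Sigma^+,\Phi(\Sigma^+)\rangle\le0$. Also $\|M_n(\Sigma)-\Sigma\|_F\le C(e+\epsilon)$. Therefore
$$\langle\nabla L_n(\Sigma),\Sigma-\Sigma^*\rangle=\langle M_n(\Sigma)-\Sigma,\Phi(\Sigma)\rangle\le C\zeta(e+\epsilon+\zeta).$$
The left side is at least $ce^2-C\epsilon(1+e)e$. It follows that $e\le C(\zeta+\epsilon)$.

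With (7) and (8), this gives $\Gamma_t\le C(\Gamma_t-\Gamma_{t+1})+C\epsilon^2$. Since $\Gamma_0\le Cd$, we get $\Gamma_t\le Cd(1-c)^t+C\epsilon^2$. Apply (7) once more to finish. ∎

### 5.5 Proof of Theorem 8

Work on the event of Lemma 16. Constants $c,C$ do not depend on $C_0$, which is chosen last. We may assume $n\ge C_0^2k\log(np)$, so that $\lambda^2k\le1$. Note that $\epsilon_m=\lambda\sqrt m/C_0$. Put $\theta^*=(\beta^*,s^*)$ and $\omega=\lambda\sqrt k+\eta$.

**Step 1: the population landscape.** For $\theta\in\Theta$, write $\Delta=\beta-\beta^*$ and $e=\|\theta-\theta^*\|_2$. Define
$$z(\theta)=\big(\Delta,\ s-s^*-\Delta^\top\Sigma\Delta\big).$$
This is the tangent direction of the line through $\theta^*$ and $\theta$ that is straight in the joint covariance of $(x,y)$. It satisfies $\|z(\theta)\|_2\le Ce$.

Condition on $(A,N)$, and take $\Sigma^*=\Sigma$ as in the definition of $L$. Then $\hat x$ has covariance $\Sigma-\Psi$, and $y-\langle\beta^*,\hat x\rangle$ is independent of $\hat x$ with variance $v^*=s^*+\beta^{*\top}\Psi\beta^*$. Put
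$$a=\Delta^\top(\Sigma-\Psi)\Delta,\qquad\tau=v-v^*-a .$$
In the direction $z(\theta)$, the derivative of $r$ is $-\langle\Delta,\hat x\rangle$. The derivative of $v$ is $s-s^*-\Delta^\top\Sigma\Delta+2\beta^\top\Psi\Delta$, which equals $\tau$. Moreover $\mathbb Er^2=v-\tau$ and $\mathbb E[-r\langle\Delta,\hat x\rangle]=a$. Averaging over $(A,N)$,
$$\langle\nabla L(\theta),z(\theta)\rangle=\mathbb E\Big[\frac{2a}v+\frac{\tau^2}{v^2}\Big]\ge ce^2. \tag{9}$$
The inequality uses $v\le C$, $\mathbb Ea\ge\mu\kappa^{-2}\|\Delta\|_2^2$ and $|\tau-(s-s^*)|\le C\|\Delta\|_2$.

The function $L$ is minimized at $\theta^*$ and has bounded Hessian on $\Theta$. Hence
$$\|\nabla L(\theta)\|_2\le Ce,\qquad 0\le L(\theta)-L(\theta^*)\le Ce^2. \tag{10}$$

**Step 2: the iterates are sparse.** Comparing with $b=0$ gives $Q(\beta_{t+1})\le Q(0)\le\bar s$, so every iterate lies in $\Theta$. Let $\bar m=\lceil C_1/\lambda^2\rceil\ge k$, with $C_1\ge1$ fixed below. For large $C_0$, Lemma 16 applies to all $m\le3\bar m$.

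We claim that $\beta_t$ is $\bar m$-sparse for every $t\ge1$. Suppose that $\theta_t$ is $\bar m$-sparse or that $t=0$. The optimality conditions give
$$|\partial_jQ(\beta_{t+1})|/s_t\ge\lambda\qquad\text{for } j\in\operatorname{supp}\beta_{t+1}, \tag{11}$$
because the multiplier of the norm constraint acts with the same sign as the penalty. By Cauchy–Schwarz, every $\bar m$-sparse unit vector $b$ satisfies
$$|\langle b,\nabla Q(\beta_{t+1})\rangle|\le2\sqrt{b^\top H_{\theta_t}b\cdot Q(\beta_{t+1})}\le C .$$
If the support had $\bar m$ or more elements, these two bounds would give $\lambda\sqrt{\bar m}\le C\kappa$. This is false for large $C_1$, which proves the claim.

**Step 3: descent.** Fix $t\ge1$. Put $\zeta=\|\theta_{t+1}-\theta_t\|_2$ and $\Gamma_t=F(\theta_t)-F(\theta^*)$.

By the standard EM inequality, the function $(b,s)\mapsto\log s+Q(b)/s$ majorizes $L_n$ up to a constant and is tangent to it at $\theta_t$. The update of $\beta$ lowers this function plus the penalty by at least
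$$(\beta_{t+1}-\beta_t)^\top H_{\theta_t}(\beta_{t+1}-\beta_t)/s_t .$$
The derivative in $s$ is $(s-Q)/s^2$, so the update of $s$ lowers it by at least $(s_{t+1}-s_t)^2/(2\bar s^2)$. Thus
$$\Gamma_t-\Gamma_{t+1}\ge c\zeta^2. \tag{12}$$

**Step 4: a short step implies a small error.** From now on $e=\|\theta_{t+1}-\theta^*\|_2$ and $m=\|\beta_{t+1}\|_0$. Define
$$\varphi=\Big(\frac{\nabla Q(\beta_{t+1})}{s_t},\ \frac{s_{t+1}-Q(\beta_{t+1})}{s_{t+1}^2}\Big).$$
By tangency, $\nabla L_n(\theta_t)$ is the same expression with $\theta_t$ in place of $\theta_{t+1}$.

Let $z$ be a unit vector whose $\beta$-part is supported on $\operatorname{supp}\beta_{t+1}\cup\operatorname{supp}\beta^*$. The bound on $H_{\theta_t}$ gives $|\langle z,\varphi-\nabla L_n(\theta_t)\rangle|\le C\zeta$. The Hessian bound gives $|\langle z,\nabla L_n(\theta_t)-\nabla L_n(\theta_{t+1})\rangle|\le C\zeta$. With the gradient bound, we obtain
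$$|\langle z,\varphi-\nabla L(\theta_{t+1})\rangle|\le C(\zeta+\eta+\epsilon_{m+k}). \tag{13}$$
By (10), (11) and (13), $\lambda\sqrt m\le C(e+\zeta+\eta+\epsilon_{m+k})$. For large $C_0$ it follows that
$$C_0\,\epsilon_{m+k}=\lambda\sqrt{m+k}\le C(e+\zeta+\omega). \tag{14}$$

Next we bound $\langle\varphi,z(\theta_{t+1})\rangle$. Since $\beta^*$ is feasible in the M-step, the $\beta$-part contributes at most $\lambda(\|\beta^*\|_1-\|\beta_{t+1}\|_1)\le\lambda\sqrt k\,e$. The $s$-part of $\varphi$ is zero unless $s_{t+1}=1/\kappa$. In that case it is nonnegative, while the $s$-part of $z(\theta_{t+1})$ is nonpositive. So (9) and (13) give
$$ce^2\le\lambda\sqrt k\,e+Ce(\zeta+\eta+\epsilon_{m+k}).$$
Inserting (14) and taking $C_0$ large,
$$e\le C(\zeta+\omega). \tag{15}$$

**Step 5: conclusion.** Along the segment from $\theta^*$ to $\theta_{t+1}$, the function $L_n-L$ changes by at most $Ce(\eta+\epsilon_{m+k})$. The change in the penalty lies between $-\lambda\sqrt k\,e$ and $\lambda\sqrt{m+k}\,e$. With (10), (14) and (15),
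$$-\frac C{C_0}\zeta^2-CC_0\,\omega^2\le\Gamma_{t+1}\le C(\zeta^2+\omega^2). \tag{16}$$
The same expansion at $\theta_1$ gives $\Gamma_1\le C$.

The upper bound in (16) and (12) give $\Gamma_{t+1}\le C(\Gamma_t-\Gamma_{t+1})+C\omega^2$. Hence $\Gamma_t\le C(1-c)^t+C\omega^2$. For large $C_0$, the lower bound in (16) and (12) give $\zeta^2\le C(\max\{\Gamma_t,0\}+C_0\omega^2)$. Now (15) proves the theorem for all iterates from $\theta_2$ on. For $\theta_0$ and $\theta_1$ it holds because $\Theta$ is bounded. ∎

## Appendix: Proofs of the Concentration Results

**Proof of Lemma 14.** We use two published facts.

- Suppose that membership in a family of sets is decided by one polynomial inequality of degree $r$ in $b$ real parameters. Then the family has VC dimension at most $2b\log_2(8er)$ [9].
- A pointwise measurable class of functions with envelope $\bar f$ and subgraph VC dimension $\nu$ satisfies $\mathbb E\sup_f|n^{-1}\sum_if_i-\mathbb Ef|\le C\|\bar f\|_{L^2}\sqrt{\nu/n}$ [20, Theorems 2.6.7 and 2.14.1].

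On $\mathcal R$ we have $\operatorname{tr}S\le4D$, since $z-1-\log z\ge z/2-1$. Put
$$\tau_P=\operatorname{tr}S-\operatorname{tr}(PXP)=\operatorname{tr}[(I-P^2)S]+\operatorname{tr}P^2\in[0,5D].$$
For a nonzero $d\times d$ matrix $Z$, put
$$\psi=\operatorname{tr}[Z^\top(uu^\top+I-P)Z]\ge0,\qquad\bar\psi=\mathbb E[\psi\mid A,N]=\operatorname{tr}[Z^\top(I+PXP)Z]>0 .$$
For $\Sigma\in\mathcal R$, consider the two classes of functions
$$\operatorname{tr}[U(uu^\top-P)]\quad(\|U\|_{\rm op}\le1),\qquad\qquad(2\tau-\tau_P)\,\psi/\bar\psi\quad(0\le\tau\le6D,\ Z\ne0).$$

Given $(A,N)$, the vector $u$ is linear in the vector $g$ of Section 5.3, with covariance $P+PXP$. So $\|u\|_2^2\le(1+4D)\|g\|_2^2$ and $\psi/\bar\psi\le1+\|g\|_2^2$. Both classes therefore have envelopes of $L^2$ norm at most $CDd$.

Each function is a continuous rational function, of degree $O(d)$, in $O(d^2)$ parameters: the entries of $\Sigma^{1/2}$, $U$ and $Z$, and $\tau$. So $\nu\le Cd^2\log(2d)$. By Markov's inequality, with probability at least $1-\delta/2$ all empirical means in both classes are within $\epsilon$ of their expectations. The first class gives the nuclear norm bound.

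Now take $\tau=\operatorname{tr}S-\operatorname{tr}Y+\epsilon=\mathbb E\tau_P+\epsilon$, and let $Z$ satisfy $\langle Z,S^{1/2}\rangle=\tau$. Completing the square and applying Lemma 12,
$$\bar\psi\ge2\tau-\operatorname{tr}[S(I+PXP)^{-1}]\ge2\tau-\tau_P .$$
Hence $\psi\ge(2\tau-\tau_P)\psi/\bar\psi$, and the right side has expectation $\tau+\epsilon$. Averaging over the sample gives
$$\operatorname{tr}[Z^\top(I+\hat Y)Z]\ge\tau\qquad\text{whenever }\langle Z,S^{1/2}\rangle=\tau .$$
If $I+\hat Y$ had a null vector $v$, a multiple of $Z=vv^\top S^{1/2}$ would violate this. So $I+\hat Y\succ0$. The minimum of the left side over such $Z$ is $\tau^2/\operatorname{tr}[S(I+\hat Y)^{-1}]$, which gives the trace bound. ∎

**Proof of Lemma 15.** Fix $\Sigma\in\mathcal C$ and a symmetric $U$ with $\|U\|_F=1$. By (1), the summand of $-\langle U,\nabla L_n(\Sigma)\rangle$ is
$$\big(h^\top Uh-\mathbb E[h^\top Uh\mid A,N]\big)+\langle U,G(\Sigma^*-\Sigma)G\rangle .$$
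The first term is a centered quadratic form in a conditionally Gaussian vector with bounded covariance. Its sub-exponential norm is at most $C$. The second term is bounded by $C\|\Sigma-\Sigma^*\|_F$.

Apply Bernstein's inequality on an $n^{-4}$-net of $\mathcal C$ and a $1/2$-net of the unit sphere. There are at most $\exp(Cd^2\log n)$ pairs, so the bound holds on the net with probability at least $1-1/(2n)$.

The summand $G-hh^\top$ is Lipschitz in $\Sigma$ with constant $C(1+\|g\|_2^2)$. By Markov's inequality, the average of these constants is at most $Cdn$ with probability at least $1-1/(2n)$. This extends the bound to all of $\mathcal C$. ∎

**Proof of Lemma 16.** The bound on $n^{-1}\sum_iy_i^2$ is a chi-square tail bound.

Fix $\theta\in\Theta$ and unit vectors $z,b$. Consider the summands of $\langle z,\nabla L_n\rangle$, $z^\top\nabla^2L_nz$ and $b^\top H_\theta b$. Since $v_i\ge1/\kappa$, each is a polynomial of degree at most two, with bounded coefficients, in $y_i$ and at most two bounded linear forms of $\hat x_i$. So each has sub-exponential norm at most $C$.

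Each summand is also Lipschitz in $(\theta,z,b)$ with constant $C(1+y_i^2+\|\hat x_i\|_2^2)$. The average of these constants is at most $Cp^2$ with probability at least $1-1/(3p)$. The admissible triples at level $m$ have an $(np)^{-3}$-net of size $\exp(Cm\log(np))$. By Bernstein's inequality and a union bound over $m$, all three averages are within $C\epsilon_m$ of their expectations, with the required probability.

It remains to control the expectations. Replacing $\Sigma^*$ by $\Sigma$ changes the conditional covariance of $(\hat x,y)$ by at most $C\eta$ in operator norm. It therefore changes each expectation by at most $C\eta$. This proves every claim except the lower bound on $H_\theta$.

For that bound, Cauchy–Schwarz gives $b^\top\tilde\Psi b\ge(s/v)\,b^\top\Psi b$ and
$$\langle b,\hat x\rangle^2\le2\langle b,\tilde x\rangle^2+Cr^2\,b^\top\Psi b .$$
Since $\mathbb E[r^2\mid A,N]\le C$,
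$$b^\top\Sigma b-C\eta\le\mathbb E\big[\langle b,\hat x\rangle^2+b^\top\Psi b\big]\le C\,\mathbb E\,b^\top H_\theta b .$$
The lower bound follows when $\eta$ and $\epsilon_m$ are small enough. ∎
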